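# Exponentially accurate full electromagnetic cloaks generated by points, curves and planar sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Liu and Uhlmann studied regularized cloaks for Maxwell's equations obtained by blowing up a δ-neighbourhood of a curve or of a planar set. They stated a visibility bound O(δ²) for a curve. For a planar set they stated a bound O(ϵ+δ), restricted to an ϵ-aperture of incident waves. We keep their geometry and their range of material parameters, and redesign the layer surrounding the cloaked object. Both schemes then become full cloaks with visibility at most $e^{-1/\delta}$ at the design frequency, uniformly in the object. The main ingredient is a sharp law for spherically symmetric cloaks: the best visibility attainable with material contrast $K$ is $e^{-\Theta(K)}$. We also show that the original layer for a curve does not satisfy the stated O(δ²) bound.

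## 1. Introduction

### 1.1 Setting

A *medium* is a triple $(\varepsilon,\mu,\sigma)$ of bounded measurable real symmetric matrix fields on $\mathbb R^3$. We require that $\varepsilon,\mu$ be uniformly positive, that $\sigma\ge0$, and that the triple equal the vacuum $(I,I,0)$ outside a bounded set. Given $\omega>0$ and orthogonal unit vectors $p,d$, the electric field solves
$$\mathcal ME:=\operatorname{curl}\mu^{-1}\operatorname{curl}E-\omega^2(\varepsilon+i\sigma/\omega)E=0,$$
$$E=pe^{i\omega x\cdot d}+\frac{e^{i\omega|x|}}{|x|}A(\hat x;p,d)+O(|x|^{-2}),$$
with outgoing scattered field. By the Fredholm alternative and Rellich's lemma, a solution exists in $H_{\rm loc}(\operatorname{curl})$ and $A$ is unique. The *visibility* is
$$\|A\|_\infty=\sup_{\hat x,p,d}|A(\hat x;p,d)|.$$

Let $F$ be an orientation-preserving bi-Lipschitz map equal to the identity outside a bounded set. Replacing each tensor $m$ by
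$$F_*m=\big(DF\,m\,DF^T/\det DF\big)\circ F^{-1}$$
does not change $A$ (see [3]). This push-forward preserves matrix inequalities.

The scheme of [1] uses thin neighbourhoods $D_\delta$ of a *generating set*. An arbitrary medium, the *content*, occupies $D_{\delta/2}$. A designed *layer* occupies $D_\delta\setminus\overline{D_{\delta/2}}$, and there is vacuum outside. The physical device is the push-forward of this configuration by a blow-up map, so it has the same visibility. The problem is to choose a layer that makes $\|A\|_\infty$ small for all contents.

### 1.2 Previous results

**Curves and planar sets.** Deng, Liu and Uhlmann [1] use the layer
$$(\varepsilon,\mu,\sigma)=(\delta^r,\delta^s,\delta^t)\,(\det B)B^{-1},\tag{1.1}$$
where $B$ is the Jacobian of a map that stretches $D_\delta$ to unit thickness. For a curve, the best rate in their Theorem 3.1 is $O(\delta^2)$, obtained for example at $(r,s,t)=(0,2,0)$. For a square with normal $\mathbf n$, the best bound in their Theorem 4.1 is $O(\epsilon+\delta)$, under the restriction $|p\times\mathbf n|\le\epsilon$. I know of no later improvement of these statements.

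**Points.** Bao and Liu [2] and Bao, Liu and Zou [3] proved the rate $O(\delta^3)$, uniformly in the content. Nguyen and Tran [4] analysed the scheme without a lossy layer. Ammari, Kang, Lee, Lim and Yu [5] obtained higher powers of δ for a perfectly conducting core. They use coatings whose first scattering coefficients vanish, and these coatings are found numerically. All these rates are algebraic in the material contrast.

**Electrostatics.** Sun and Deng [6] proved that radial coatings cancelling any fixed number of multipoles exist. See [7] for noncircular coatings in the plane. Griesmaier and Vogelius [8] obtained exponentially small visibility in two dimensions by optimizing the blow-up map.

### 1.3 New results

For $j\in\{0,1,2\}$ put
$$Q_\delta=\{(x',x'')\in\mathbb R^j\times\mathbb R^{3-j}:\ |x'|<1+\delta,\ |x''|<\delta\}.$$
We call $(D_\delta)$ *admissible of dimension $j$* if there is $L\ge1$ such that, for all small δ:

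- $D_\delta=\Phi_\delta(Q_\delta)$ for an $L$-bi-Lipschitz map $\Phi_\delta$;
- $D_{\delta/2}\subset D_\delta$ and $\operatorname{dist}(D_{\delta/2},\partial D_\delta)\ge\delta/L$.

Balls are admissible with $j=0$. The capped tubes of [1] around a smooth simple arc are admissible with $j=1$, when the caps are bi-Lipschitz half-balls over their base discs. Indeed, tubular coordinates straighten the arc, and the caps are dilates of fixed sets. The δ-neighbourhood of a square is admissible with $j=2$. To see this, rescale along the normal rays from the square to obtain a box, and then map squares radially to discs.

**Theorem 1.** *Let $(D_\delta)$ be admissible of dimension $j$, and let $\omega>0$. For all sufficiently small δ there is a layer on $D_\delta\setminus\overline{D_{\delta/2}}$ with*
$$\varepsilon=\mu,\qquad c\,\delta^{j+1}I\le\varepsilon\le C\delta^{-2}I,\qquad 0\le\sigma\le\varepsilon,\tag{1.2}$$
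*such that, for every content,*
$$\|A\|_\infty\le e^{-1/\delta}.$$
*At any other frequency $\omega'\le c/\delta$, the same layer gives $\|A\|_\infty\le C_{\omega'}\delta^3$. The constants and the threshold for δ do not depend on the content.*

Thus the rate δ² for curves becomes exponential, and the planar partial cloak becomes a full cloak with the same exponential rate.

A rate in δ is meaningful only together with a bound on the layer, because a further blow-up could be hidden inside the layer. For $j=1,2$, the range in (1.2) is, up to constants, exactly the range of eigenvalues of (1.1) at $(r,s,t)=(0,3,0)$. This choice gives the best stated rate in both theorems of [1].

Theorem 1 comes from a construction that is new for balls too. Call a tensor *radial* if it has the form $m_r(|x|)\hat x\hat x^T+m_t(|x|)(I-\hat x\hat x^T)$. Define
$$\mathcal V(K)=\inf_{\text{layers}}\ \sup_{\text{contents in }B_{1/2}}\|A\|_\infty .$$
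The infimum is over radial layers on $\frac12<|x|<1$ with $K^{-1}I\le\varepsilon,\mu\le KI$ and $0\le\sigma\le KI$.

**Theorem 2.** *For each $\omega>0$ there are $c,C>0$ such that, for all large $K$,*
$$e^{-CK}\le\mathcal V(K)\le e^{-cK}.$$

For comparison, the usual affine blow-up of a δ-ball has contrast $K\asymp\delta^{-2}$, so the rate δ³ corresponds to $K^{-3/2}$.

Finally, the O(δ²) estimate of [1] fails for the layer recommended there.

**Proposition 3.** *Let the generating curve be a straight segment, with $D_\delta$ convex and rotationally symmetric. Take the layer (1.1) with $r=t=0$ and $s\ge2$. For each small δ there is a content for which*
$$\|A\|_\infty\ge c\,|\log\delta|^{-2}.$$

None of our proofs uses the estimates of [1]. The exponential bounds hold at a prescribed frequency, and the lower bound in Theorem 2 concerns radial layers only.

**Method and credit.** We join the exterior, through a neck of radius $1/K$, to a cylinder $\mathbb S^2\times[0,K]$. Maxwell's equations have no monopole mode, so at low frequency every mode decays exponentially along the cylinder. We then cancel a number of multipoles proportional to $K$ by a small change of the profile. The corresponding moment problem is exponentially ill-conditioned. We avoid this difficulty by treating the multipole order as a complex variable and using orthogonal projection in a Hardy space.

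The neck resembles a regularization of the double coating in [9]. Lossy layers go back to [10], and multipole cancellation to [11, 5]. Writing a Weyl function as a Laplace transform is in the spirit of Simon [12].

## 2. Cancelling a linear number of multipoles

Constants $C$ in this section are absolute. Let $K\ge16$ and $\ell=\log K$. Given a real function $h$ supported in $[-\ell,0]$ with $\|h\|_{L^1}\le\frac12$, define a continuous $a>0$ by
$$a(s)=e^s\quad(s\ge0),\qquad \frac{a'}a=\begin{cases}1+h,&-\ell<s<0,\\-1,&-2\ell<s<-\ell,\\0,&s<-2\ell.\end{cases}$$
Then
$$a=a_c:=e^{-\int h}\ \text{ on }(-\infty,-2\ell],\qquad \tfrac12\le\frac{a(s)}{e^{|s+\ell|-\ell}}\le2\ \text{ on }[-2\ell,0].\tag{2.1}$$

For $0<k\le1/12$ consider
$$(u'/a)'=(\lambda/a-k^2a)u.\tag{2.2}$$
For $\lambda=n(n+1)$ with $n\ge1$, let $w_n$ be the solution equal to $\exp\big(s\sqrt{\lambda-k^2a_c^2}\big)$ for $s\le-2\ell$. On $(-\infty,0]$ we have $\lambda>k^2a^2$. Hence $w_n$ and $w_n'/a$ are positive and increasing there. Put
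$$m_n=w_n'(0)/w_n(0)>0.$$
Let $\psi_n(x)=xj_n(x)$ and $\xi_n(x)=xh_n^{(1)}(x)$ be the Riccati–Bessel functions.

**Proposition 4.** *There are absolute constants $\eta>0$, $k_0\in(0,1/12]$ and $K_0$ with the following property. For $0<k\le k_0$ and $K\ge K_0$, one can choose a bounded $h$ as above so that*
$$m_n=k\psi_n'(k)/\psi_n(k)\qquad\text{for }1\le n\le N:=\lfloor\eta K\rfloor .$$

*Proof.* Put $\beta=\eta^{1/4}+k^2$. We take η and $k_0$ small, and then $K_0=\max(16,1/\eta)$.

**Step 1: function spaces.** Let $\mathbb H=\{\operatorname{Re}\kappa>3/4\}$ and $\mathcal H=L^2((-\infty,0),e^{3s}ds)$. By the Paley–Wiener theorem,
$$\mathcal Lg(\kappa)=\int_{-\infty}^0g(s)e^{2\kappa s}ds$$
is a unitary map from $\mathcal H$ onto the Hardy space $H^2(\mathbb H)$, normed by
$$\|F\|^2=\frac1\pi\sup_{x>3/4}\int|F(x+iy)|^2dy.$$
We write $\|\cdot\|$ for both norms. Note that $\|1/\kappa\|<\infty$.

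Let $\mathcal P$ be the real span of $e^{(2n-2)s}$, $1\le n\le N$. Let Π be the orthogonal projection onto $\mathcal P$ in the space of real functions in $\mathcal H$. For real $g$,
$$\Pi g=0\iff \mathcal Lg(n+\tfrac12)=0\quad(1\le n\le N).\tag{2.3}$$

To $g\in\mathcal P$ associate $h=g\mathbf 1_{[-\ell,0]}$. The function $v(r)=rg(\log r)$ is an odd polynomial of degree less than $2N$, and $\int_0^1v^2dr=\|g\|^2$. The functions $\sqrt{2l+1}\,P_l$, with $P_l$ the Legendre polynomials of odd degree, are orthonormal on $(0,1)$. Bernstein's inequality [13, Theorem 7.3.3] states that
$$(1-r^2)^{1/4}|P_l(r)|\le\sqrt{2/(\pi l)}.$$
So Cauchy–Schwarz gives $|v|\le CN^{1/2}\|g\|$ on $[0,\frac12]$. Since
$$\|g-h\|^2=\int_0^{1/K}v^2dr,\qquad \|h\|_{L^1}=\int_{1/K}^1|v|r^{-2}dr,$$
we obtain
$$\|g-h\|\le C\eta^{1/2}\|g\|,\qquad \|h\|_{L^1}\le C\eta^{1/2}K^{3/2}\|g\|.\tag{2.4}$$

We work in the ball
$$\mathcal B=\{g\in\mathcal P:\|g\|\le\eta^{-1/4}K^{-3/2}\}.$$
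On this ball, $\|h\|_{L^1}\le C\eta^{1/4}\le\frac12$.

**Step 2: the data at the neck.** Write $\lambda=\kappa^2-\frac14$ with $\kappa\in\mathbb H$. The function $m=u'/u$ satisfies
$$m'=\lambda-k^2a^2+(a'/a)m-m^2 .$$
We shall use the variable
$$R=\frac{\kappa+\frac12-m}{m+\kappa-\frac12}.\tag{2.5}$$

For $s\le-\ell$, the equation depends on $k$ and $h$ only through $\theta=k^2a_c^2\in(0,1/36]$. Temporarily allow complex θ with $|\theta|\le1/16$. The initial value is
$$m(-2\ell)=\kappa\sqrt{1-(\tfrac14+\theta)/\kappa^2}.$$
The binomial series gives
$$|m(-2\ell)-\kappa|\le|\kappa|-\sqrt{|\kappa|^2-5/16}\le\tfrac14 .$$

On $[-2\ell,-\ell]$ put $m=\kappa-\frac12+y$. Then
$$y'=-2\kappa y-y^2-\theta e^{-2(s+2\ell)},\qquad |y(-2\ell)|\le\tfrac34 .$$
Thus $|y|'\le-\frac32|y|+|y|^2+\frac1{16}$. It follows that $|y|\le\frac34$ throughout, and hence that $|y|'\le-\frac34|y|+\frac1{16}$. Therefore
$$|y(-\ell)|\le\tfrac34K^{-3/4}+\tfrac1{12}\le\tfrac14 .$$

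At $s=-\ell$, the value of (2.5) is $R_-(\kappa,\theta)=(1-y)/(2\kappa-1+y)$. The denominator has modulus at least $2|\kappa|-\frac54\ge|\kappa|/3$. So $R_-$ is holomorphic in both variables, and
$$|R_-|\le\frac{15}{4|\kappa|}\le5,\qquad |\partial_\theta R_-|\le\frac C{|\kappa|}.\tag{2.6}$$
The second bound holds for $|\theta|\le1/36$, by Cauchy's estimate.

**Step 3: the equation on $[-\ell,0]$.** Substituting (2.5) gives
$$R'+2\kappa R=-\gamma h+h\,\Xi(R)+\frac{k^2a^2}{2\kappa}(1+R)^2,\tag{2.7}$$
where
$$\gamma=\frac{2\kappa+1}{4\kappa},\qquad \Xi(R)=\frac{(2\kappa-1)R^2-2R}{4\kappa}.$$
On $\mathbb H$ we have $\frac16\le|\gamma|\le1$, and the coefficients of Ξ are bounded.

For $g\in\mathcal B$, let $R_g$ solve (2.7) with $R_g(-\ell)=R_-$. As long as $|R_g|\le6$, Duhamel's formula gives $|R_g|\le5+C\beta<6$. So $R_g$ exists on $[-\ell,0]$, is bounded by 6, and is holomorphic in κ.

Since $h$ is smooth on $[-\ell,0]$, integration by parts shows that the Duhamel integral of $\gamma h$ is $O(1/|\kappa|)$. Gronwall's inequality then gives $|R_g|\le C_{g,K}/|\kappa|$. In particular, all Hardy norms below are finite, uniformly in $s$.

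The vacuum profile $a=e^s$ has the solution
$$u^{\rm v}=e^{(\kappa+1/2)s}\sum_{l\ge0}\frac{(-k^2e^{2s}/4)^l}{l!\,(\kappa+1)\cdots(\kappa+l)}.$$
For $\kappa=n+\frac12$ this is a multiple of $\psi_n(ke^s)$. Its logarithmic derivative is $\kappa+\frac12+O(k^2e^{2s})$, uniformly for $\kappa\in\mathbb H$ and $s\le0$. The corresponding function $R^{\rm v}$ solves (2.7) with $h=0$, and
$$|R^{\rm v}(s)|\le Ck^2e^{2s}/|\kappa|.\tag{2.8}$$

**Step 4: comparison of two solutions.** Let $R_1=R_{g_1}$. Let $R_2$ be either $R_{g_2}$ or $R^{\rm v}$, and in the second case put $g_2=0$. Write Δ for the difference of corresponding quantities. Define
$$\mathcal E(s)=\Delta R(s)+\gamma\int_{-\ell}^se^{-2\kappa(s-t)}\Delta h(t)\,dt,\qquad X=\sup_{-\ell\le s\le0}e^{3s/2}\|\mathcal E(s)\|.$$
The integral equals $\mathcal L[\Delta h(s+\cdot)]$, which has norm at most $e^{-3s/2}\|\Delta g\|$. Hence
$$e^{3s/2}\|\Delta R(s)\|\le X+\|\Delta g\|.\tag{2.9}$$

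Since $a(t)=\exp(t-\int_t^0h)$ on $[-\ell,0]$, Cauchy–Schwarz gives
$$|\Delta(a^2)(t)|\le Ce^{2t}\int_t^0|\Delta h|\le Ce^{t/2}\|\Delta g\|.$$
By (2.7), $\mathcal E'+2\kappa\mathcal E=G$, where $G$ is holomorphic in κ and
$$|G|\le C(|h_1|+k^2e^{2t})|\Delta R|+C|\Delta h||R_2|+Ck^2e^{t/2}\|\Delta g\|/|\kappa| .$$
Apply Duhamel's formula and Minkowski's inequality, using (2.9) and $|e^{-2\kappa(s-t)}|\le e^{-3(s-t)/2}$. This gives
$$X\le K^{-3/2}\|\Delta R(-\ell)\|+C\beta\,(X+\|\Delta g\|)+C\int_{-\ell}^0|\Delta h|\,e^{3t/2}\|R_2(t)\|\,dt.\tag{2.10}$$
For small β, the term $C\beta X$ is absorbed into the left side.

First take $R_2=R^{\rm v}$. By (2.6) and (2.8), $\|\Delta R(-\ell)\|\le C$, and the integral in (2.10) is at most $Ck^2\|g_1\|$. So
$$X\le CK^{-3/2}+C\beta\|g_1\|.\tag{2.11}$$
Together with (2.8) and (2.9), this shows that for every $g\in\mathcal B$,
$$e^{3t/2}\|R_g(t)\|\le C\eta^{-1/4}K^{-3/2}+Ck^2e^{7t/2}.\tag{2.12}$$

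Next take $R_2=R_{g_2}$. Since $|\Delta\theta|\le C\|\Delta h\|_{L^1}$, (2.6) and (2.4) bound the first term of (2.10) by $C\eta^{1/2}\|\Delta g\|$. By (2.12), (2.4) and Cauchy–Schwarz, the integral is at most $C(\eta^{1/4}+k^2)\|\Delta g\|$. Hence in this case
$$X\le C\beta\|\Delta g\|.\tag{2.13}$$

**Step 5: the fixed point.** Define
$$\mathcal T(g)=g+\mathcal L^{-1}\!\left[\frac{R_g(0)-R^{\rm v}(0)}{\gamma}\right].$$
This function is real, because the bracket is real for real κ. By (2.11), $\|\mathcal T(0)\|\le CK^{-3/2}$. Moreover,
$$\mathcal T(g_1)-\mathcal T(g_2)=\Delta g-\Delta h+\mathcal L^{-1}[\mathcal E(0)/\gamma].$$
By (2.4) and (2.13), $\mathcal T$ has Lipschitz constant at most $C\beta$ on $\mathcal B$.

Choose η and $k_0$ so that $C\beta\le\frac12$ and $C\le\frac12\eta^{-1/4}$. Then $\Pi\mathcal T$ is a contraction of $\mathcal B$ into itself. At its fixed point $g$, (2.3) gives
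$$R_g(0)=R^{\rm v}(0)\qquad\text{for }\kappa=n+\tfrac12,\quad1\le n\le N.$$
For these κ, uniqueness for (2.7) shows that $R_g$ is the transform (2.5) of $w_n'/w_n$. That transform is injective, so the proposition follows. ∎

## 3. The spherical cloak

**Proposition 5.** *Let $b>0$, $\omega b\le k_0$, $K\ge K_0$ and $N=\lfloor\eta K\rfloor$. There is a radial layer on $b/2<|x|<b$ with*
$$\varepsilon=\mu,\qquad cK^{-1}I\le\varepsilon\le CKI,\qquad0\le\sigma\le\varepsilon,$$
*such that, for every content in $B_{b/2}$,*
$$\|A\|_\infty\le Cb\,(2\omega b)^{2N+2}+C_\omega b^{-1}e^{-2K}.\tag{3.1}$$
*At any other frequency $\omega'\le k_0/b$, the same layer satisfies (3.1) with $(\omega',0)$ in place of $(\omega,N)$.*

*Proof.* Measure lengths in units of $b$. The wavenumber becomes $k=\omega b$, the complex permittivity remains $\varepsilon+i\sigma/\omega$, and the amplitude is divided by $b$. Take the profile $a$ from Proposition 4.

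**Step 1: the medium.** Put $r=|x|$ and
$$s_*=-2\ell-K-1,\qquad S=\{s_*<\log r<s_*+1\},\qquad \nu(x)=a(\log r)/r.$$
On $r>e^{s_*}$ take
$$\varepsilon=\mu=\nu I,\qquad\sigma=\nu\mathbf 1_S I.\tag{3.2}$$
This is vacuum for $r>1$.

Set
$$\Lambda=2\int_{s_*}^0\frac{dt}{a(t)},\qquad \rho(s)=1-\frac1\Lambda\int_s^0\frac{dt}{a(t)}.$$
By (2.1), $\Lambda\asymp K$. The map $e^s\hat x\mapsto\rho(s)\hat x$ takes the shell $e^{s_*}<r<1$ onto the shell $\frac12<r<1$. Extend it linearly inside and by the identity outside.

Its radial stretch is $1/(\Lambda ar)$ and its tangential stretch is $\rho/r$. So the push-forward of $\nu I$ has components
$$\varepsilon_r=\mu_r=\frac1{\Lambda\rho^2},\qquad\varepsilon_t=\mu_t=\Lambda a^2 .$$
By (2.1) these lie in $[c/K,CK]$. Our layer is this push-forward of (3.2). Contents pull back to contents, so it suffices to study (3.2) with an arbitrary medium in $r<e^{s_*}$.

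**Step 2: a reference field.** First consider $\varepsilon=\mu=\nu I$ and $\sigma=0$ on all of $\mathbb R^3\setminus\{0\}$. Let $Y_{nl}$, $|l|\le n$, be orthonormal spherical harmonics. Put $\lambda=n(n+1)$ and $X_{nl}=\lambda^{-1/2}\hat x\times\nabla_{\mathbb S^2}Y_{nl}$.

For a solution $u$ of (2.2), evaluated at $s=\log r$, set
$$U_{nl}=\frac{u}{kr}X_{nl},\qquad U^*_{nl}=-\frac{\lambda^{1/2}u\,Y_{nl}\,\hat x+\lambda^{-1/2}u'\,\nabla_{\mathbb S^2}Y_{nl}}{k^2ar}.$$
Then $\operatorname{curl}U_{nl}=k\nu U_{nl}^*$ and $\operatorname{curl}U^*_{nl}=k\nu U_{nl}$. Thus both fields solve Maxwell's equations.

In vacuum, with $u=\psi_n(kr)$, these are the regular vector spherical waves. The standard plane wave expansion is
$$pe^{ikx\cdot d}=\sum_{n\ge1}\sum_{|l|\le n}(\alpha_{nl}U_{nl}+\alpha^*_{nl}U^*_{nl}),\qquad |\alpha_{nl}|,|\alpha^*_{nl}|\le4\pi|X_{nl}(d)|\le C\sqrt n.\tag{3.3}$$

For our profile, let $u_n$ be the multiple of $w_n$ that equals $\psi_n(ke^s)+t_n\xi_n(ke^s)$ for $s\ge0$. Since $\psi_n\xi_n'-\psi_n'\xi_n=i$, matching at $s=0$ gives
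$$t_n=-\frac{k\psi_n'(k)-m_n\psi_n(k)}{k\xi_n'(k)-m_n\xi_n(k)},\qquad u_n(0)=\frac{ik}{k\xi_n'(k)-m_n\xi_n(k)}.$$

We use the classical identity [14, §10.49]
$$|\xi_n(x)|^2=\sum_{l=0}^n\frac{(2l)!\,(n+l)!}{4^l(l!)^2(n-l)!}\,x^{-2l}.$$
The constant term is 1 and the last coefficient is at least 1. For $k\le1$ it follows that $|\xi_n(k)|\ge k^{-n}$ and $\operatorname{Re}\big(k\xi_n'(k)/\xi_n(k)\big)\le-\frac12$. The denominator above therefore has modulus at least $(m_n+\frac12)k^{-n}$.

The power series of $\psi_n$ gives $|\psi_n(k)|,|k\psi_n'(k)|\le k^{n+1}$. Hence
$$|t_n|\le2k^{2n+1},\qquad|u_n(0)|+|u_n'(0)|\le2k^{n+1}.\tag{3.4}$$
By Proposition 4, $t_n=0$ for $n\le N$.

Let $V$ be the series (3.3) formed with the functions $u_n$. For $s\le0$, both $|u_n|$ and $|u_n'|/a$ are increasing. For $s\ge0$, $|\xi_n(ke^s)|$ is decreasing, $|t_n\xi_n(k)|\le3k^{n+1}$, and $|\xi_n'(x)|\le(1+n/x)|\xi_n(x)|$. So (3.4) shows that the series and its curl converge locally uniformly on $\mathbb R^3\setminus\{0\}$.

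The field $V-pe^{ikx\cdot d}$ is outgoing, and its amplitude satisfies
$$|V_\infty|\le\frac Ck\sum_{n>N}n^2|t_n|\le C(2k)^{2N+2}.\tag{3.5}$$

For $s\le-2\ell$, $u_n$ is an exponential with exponent in $[n,n+1]$. Hence on $S$,
$$|u_n|+|u_n'|+|u_n''|\le Cn^2k^{n+1}e^{-nK}.$$
The derivatives of $Y_{nl}$ grow polynomially in $n$. So the dilated field $\widetilde V(y)=e^{s_*}V(e^{s_*}y)$ satisfies
$$\|\widetilde V\|_{C^1(1\le|y|\le e)}\le Ce^{-K}.\tag{3.6}$$

**Step 3: arbitrary contents.** Let $\mathcal M$ be the Maxwell operator for (3.2) with the given content. Fix a smooth function χ that vanishes near $(-\infty,0]$ and equals 1 near $[1,\infty)$. Put
$$Z=\chi(\log r-s_*)V,\qquad f=\mathcal MZ.$$
The field $Z$ vanishes on the content. So $f$ is supported in $\overline S$ and does not depend on the content. It is the sum of a first-order commutator applied to $V$ and the term $-ik^2\omega^{-1}\nu Z\mathbf 1_S$.

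Introduce the norms
$$\|Z\|_S^2=\int_S\nu|Z|^2,\qquad\|f\|_*^2=\int_S\nu^{-1}|f|^2.$$
Under $x=e^{s_*}y$, the quantities $\nu,Z,f$ transform with the factors $e^{s_*},e^{s_*},e^{2s_*}$. Both norms are invariant, and ν becomes $a_c/|y|$. Thus (3.6) gives
$$\|Z\|_S+\|f\|_*\le C_\omega e^{-K}.\tag{3.7}$$

Let $E$ be a total field and put $W=E-Z$. Then $W$ is outgoing and $\mathcal MW=-f$. Multiply by $\overline W$, integrate over a large ball, and take imaginary parts. In the limit,
$$\frac{k^2}{\omega}\int\sigma W\cdot\overline W+k\int_{\mathbb S^2}|W_\infty|^2=\operatorname{Im}\int_Sf\cdot\overline W.$$
Since $\sigma\ge0$ in the content,
$$\|W\|_S\le\omega k^{-2}\|f\|_*.\tag{3.8}$$

Fix $\hat x$ and a unit vector $q\perp\hat x$. Construct $Z',f'$ in the same way from the incident wave $qe^{-ik\hat x\cdot y}$. Green's formula gives
$$4\pi\,q\cdot W_\infty(\hat x)=\int(\mathcal MW\cdot Z'-W\cdot\mathcal MZ')=-\int_S(f\cdot Z'+W\cdot f').$$
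Indeed, the middle expression is a boundary integral over a large sphere. The outgoing part of $Z'$ contributes zero to it, and the incident part gives the usual far-field representation.

By (3.7) and (3.8), $|W_\infty|\le C_\omega k^{-2}e^{-2K}$. Since $A=b(V_\infty+W_\infty)$, this and (3.5) prove (3.1).

At another frequency, keep $a$ fixed and repeat Steps 2 and 3 with $k=\omega'b$. Only the vanishing of $t_1,\dots,t_N$ is lost. ∎

## 4. Proof of Theorem 2

**Upper bound.** Apply Proposition 5 with $b=\min(\frac12,k_0/\omega)$. Push forward by a fixed radial bi-Lipschitz map that takes $B_{b/2}$ onto $B_{1/2}$ and is the identity outside $B_1$. The resulting layer has contrast at most $C_\omega K$. Since $2\omega b\le\frac16$, its visibility is at most $C_\omega e^{-cK}$. Rescaling $K$ proves the bound.

**Lower bound.** Take any radial layer of contrast $K$. Fix $p,d$ and a harmonic $X=X_{1l}$ whose coefficient $\alpha_{1l}$ in (3.3) is nonzero. For $J=1,2$, let $E_J$ be a total field for the content
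$$\mu=JI,\qquad\varepsilon=(J\omega^2)^{-1}I,\qquad\sigma=0.$$
Put $f_J(r)=r\int_{\mathbb S^2}E_J(r\hat x)\cdot\overline X$ and $w_J=f_J'/\mu_t$. Separation of variables gives
$$f_J'=\mu_tw_J,\qquad w_J'=\Big(\frac2{r^2\mu_r}-\omega^2\varepsilon_t-i\omega\sigma_t\Big)f_J.\tag{4.1}$$

For $r<\frac12$ we have $f_J=c_J\psi_1(r)$. For $r>1$ we have $f_J=\alpha(\psi_1+t_J\xi_1)(\omega r)$, where $\alpha\ne0$ is fixed. Here $|t_J|\le C\|A\|_\infty$, with $A$ the amplitude for the $J$-th content.

Outside the layer, the Wronskian of $f_J$ and $\xi_1(\omega r)$ is $i\omega\alpha$. So $|(f_J,w_J)(1)|\ge c$. On $[\frac12,1]$ the coefficients of (4.1) are bounded by $CK$, and Gronwall's inequality gives $|c_J|\ge ce^{-CK}$.

The quantity $f_1w_2-f_2w_1$ is constant on $[\frac12,1]$. Evaluating it at both ends gives
$$\omega|\alpha|^2|t_1-t_2|=\tfrac12\big|c_1c_2\,\psi_1(\tfrac12)\psi_1'(\tfrac12)\big|\ge ce^{-2CK}.$$
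So one of the two contents has visibility at least $ce^{-2CK}$. ∎

## 5. Proof of Theorem 1

We stretch the spherical cloak over $D_\delta$ while staying within the bounds (1.2).

**Lemma 6.** *Fix $0<\vartheta\le\frac14$. There is an orientation-preserving bi-Lipschitz map $G$ of $\overline{Q_\delta}$ onto itself, equal to the identity on the boundary, such that $G(B_{\vartheta\delta})\supset Q_{(1-\vartheta)\delta}$ and*
$$c\delta^{j+1}I\le G_*I\le C\delta^{-2}I\quad\text{on }Q_\delta,$$
$$c\delta^{j}I\le G_*I\le C\delta^{-1}I\quad\text{on }G(B_{\delta/2}).$$
*The constants depend only on ϑ.*

*Proof.* Put $\varrho=|x'|$, $t=|x''|$, $\delta_1=(1-\vartheta)\delta$ and $\delta_2=(1-\vartheta/2)\delta$.

Let $G_1$ be the radial map for the norm $\max(\varrho,t)$ whose piecewise linear profile sends
$$0,\ \vartheta\delta/2,\ \delta/2,\ \delta\qquad\text{to}\qquad0,\ \delta_1,\ \delta_2,\ \delta,$$
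and which is the identity beyond δ. Its bi-Lipschitz constant depends only on ϑ. For $j=0$, take $G=G_1$.

For $j=1,2$, let $g_0$ be the piecewise linear function that sends
$$0,\ \delta_1,\ \delta_2,\ 1+\delta\qquad\text{to}\qquad0,\ 1+\delta_1,\ 1+\delta_2,\ 1+\delta.$$
Its three slopes are comparable to $\delta^{-1}$, 1 and δ. Let $\phi(t)$ vanish for $t\le\delta_2$ and increase linearly to 1 at $t=\delta$. Define
$$g(\varrho,t)=(1-\phi(t)^2)g_0(\varrho)+\phi(t)^2\varrho,\qquad G_2(x)=\big(g(\varrho,t)\,x'/\varrho,\ x''\big).$$

Each $g(\cdot,t)$ is an increasing bijection of $[0,1+\delta]$. The map $G_2$ fixes $\partial Q_\delta$ and takes $\{\varrho,t<\delta_1\}$ onto $Q_{\delta_1}$. Therefore $G=G_2\circ G_1$ has the required inclusion. Also
$$c(\delta+\phi^2)\le g_\varrho\le C/\delta,\qquad|g_t|\le C\phi/\delta,\qquad1\le g/\varrho\le C/\delta .$$

Use the orthonormal frame consisting of $x'/\varrho$, $x''/t$ and the remaining angular direction. With $\tau=(g/\varrho)^{j-1}$,
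$$DG_2=\begin{pmatrix}g_\varrho&g_t\\0&1\end{pmatrix}\oplus(\tau),\qquad (G_2)_*I=\tau^{-1}\Sigma\oplus(\tau/g_\varrho).$$
Here Σ is a positive $2\times2$ matrix with
$$\det\Sigma=1,\qquad\operatorname{tr}\Sigma=g_\varrho+\frac{1+g_t^2}{g_\varrho}\le C\delta^{-2}.$$
Since $1\le\tau\le C\delta^{1-j}$, this proves the first pair of bounds for $(G_2)_*I$.

On $G_1(B_{\delta/2})\subset\{\varrho,t<\delta_2\}$ we have $g_t=0$ and $1\le g_\varrho\le C/\delta$. The eigenvalues there are $g_\varrho/\tau$, $1/(g_\varrho\tau)$ and $\tau/g_\varrho$, which lie in $[c\delta^j,C\delta^{-1}]$.

Finally, $(G_1)_*I\asymp I$, so $G_*I\asymp(G_2)_*I$. ∎

*Proof of Theorem 1.* Write $\Phi=\Phi_\delta$ and put
$$x_0=\Phi(0),\qquad b=\frac{\delta}{2L},\qquad\vartheta=\frac1{4L^2}.$$
Admissibility gives
$$\Phi(B_{\vartheta\delta})\subset B(x_0,b/2),\qquad B(x_0,b)\subset\Phi(B_{\delta/2}),\qquad D_{\delta/2}\subset\Phi(Q_{(1-\vartheta)\delta}).$$
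Let $T=\Phi\circ G\circ\Phi^{-1}$ on $D_\delta$, extended by the identity. By Lemma 6, $T^{-1}(D_{\delta/2})\subset B(x_0,b/2)$.

Place the layer of Proposition 5, with $K=1/\delta$, on $b/2<|x-x_0|<b$, and put vacuum elsewhere. Push this medium forward by $T$ and restrict it to $D_\delta\setminus\overline{D_{\delta/2}}$. This is our layer.

On the spherical shell, the original permittivity and permeability lie between $c\delta I$ and $C\delta^{-1}I$, and the second pair of bounds in Lemma 6 applies. Elsewhere they equal $I$, and the first pair applies. Conjugation by Φ changes only the constants. This proves (1.2).

Now insert any content in $D_{\delta/2}$ and pull back by $T$. The result is the spherical cloak with some medium in $B(x_0,b/2)$, and it has the same amplitude. Translating the cloak changes only the phase of the amplitude. By (3.1),
$$\|A\|_\infty\le C\delta\,(\omega\delta/L)^{2\eta/\delta}+C_\omega\delta^{-1}e^{-2/\delta}\le e^{-1/\delta}$$
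for small δ. At another frequency, (3.1) with $N=0$ gives $C_{\omega'}\delta^3$. ∎

*Remark.* If σ is required to be positive definite throughout the layer, add $\epsilon_0\varepsilon$ to it. Step 3 of Section 3 then applies with the pulled-back conductivity of the layer as the weight in both norms. The norms of $Z$ and $f$ change by $O(\epsilon_0^{1/2})$, independently of the content. So the bound $e^{-1/\delta}$ persists when $\epsilon_0=\epsilon_0(\delta)>0$ is small enough.

## 6. Proof of Proposition 3

Use cylindrical coordinates $(\varrho,\varphi,z)$, with the segment $\{\varrho=0,\ |z|\le1\}$. The cross-sections of $D_\delta$ are discs of radius at most δ, and $|D_\delta|\le C\delta^2$. The matrix $\mathsf S=(\det B)B^{-1}$ in (1.1) is
$$\mathsf S=\operatorname{diag}(\delta^{-1},\delta^{-1},\delta^{-2})\ \text{ for }|z|<1,\qquad\mathsf S=\delta^{-2}I\ \text{ in the caps}.$$

Choose the content so that $\varepsilon=\sigma=\mathsf S$ and $\mu=\delta^s\mathsf S\le I$ throughout $D_\delta$. Take the incident wave $E^i=e_3e^{i\omega x_1}$. Put $H=(i\omega\mu)^{-1}\operatorname{curl}E$, and let
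$$P=\int_{D_\delta}\mathsf SE\cdot\overline E$$
be the absorbed power. The optical theorem gives $P\le(4\pi/\omega)\|A\|_\infty$. So it suffices to bound $P$ from below.

**Bounds in terms of $P$.** In $D_\delta$ we have $\operatorname{curl}H=(1-i\omega)\mathsf SE$. Write $\|\cdot\|_1$ for the norm of $L^1(D_\delta)$. Cauchy–Schwarz gives
$$\|\operatorname{curl}H\|_1\le CP^{1/2},\qquad\|E\|_1\le C\delta^{3/2}P^{1/2},\qquad\|E_3\|_1\le C\delta^2P^{1/2}.\tag{6.1}$$

Let $\mathsf h(\varrho,z)$ be the angular mean of $H_\varphi$. By Stokes' theorem, for almost every $(\varrho,z)$, the quantity $2\pi\varrho\,\mathsf h$ is the flux of $\operatorname{curl}H$ through the disc of radius ϱ at height $z$. Integrating in ϱ and $z$ gives
$$\|\mathsf h\|_1\le\delta\|\operatorname{curl}H\|_1\le C\delta P^{1/2}.\tag{6.2}$$

**A test field.** Fix $\phi\in C_c^\infty(-\frac12,\frac12)$ with $\int\phi=1$. Put
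$$\zeta=\frac{\phi(z)\mathbf 1_{\{\varrho<\delta\}}}{\pi\delta^2},\qquad v=\frac{e^{i\omega|x|}}{4\pi|x|}*\zeta,\qquad U=ve_3+\omega^{-2}\nabla\partial_zv .$$
Then $U$ is outgoing, and
$$\operatorname{curl}\operatorname{curl}U-\omega^2U=\zeta e_3,\qquad\operatorname{curl}U=-\partial_\varrho v\,e_\varphi.$$
Derivatives in $z$ can be put on φ. Integrating the kernel then gives, on $D_\delta$ and for $l\le2$,
$$|\partial_z^lv|\le C|\log\delta|,\qquad|\partial_\varrho\partial_z^lv|\le C/\delta .$$
Both quantities are bounded by $C$ where $|z|\ge\frac34$.

Green's formula for the outgoing fields $E-E^i$ and $U$ gives
$$\int\zeta(E_3-E_3^i)=i\omega\int_{D_\delta}\big[\operatorname{curl}H\cdot U+i\omega E\cdot U+(\mu-I)H\cdot\operatorname{curl}U\big].\tag{6.3}$$
By (6.1), the second term is $O(P^{1/2})$. By rotational symmetry, the third term involves $H$ only through $\mathsf h$. It is $O(P^{1/2})$ by (6.2).

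For the first term, fix $\chi\in C_c^\infty(-1,1)$ equal to 1 on $[-\frac34,\frac34]$, and put
$$U^\sharp=\omega^{-2}\chi(z)\,\partial_\varrho\partial_zv\;e_\varrho .$$
Then $|U-U^\sharp|\le C|\log\delta|$ on $D_\delta$. By (6.1), this part contributes $O(|\log\delta|P^{1/2})$.

The angular mean of $(\operatorname{curl}H)_\varrho$ is $-\partial_z\mathsf h$. Integrating by parts in $z$ therefore bounds the contribution of $U^\sharp$ by $C\delta^{-1}\|\mathsf h\|_1\le CP^{1/2}$.

Finally, $|\int\zeta E_3|\le CP^{1/2}$ by (6.1), while $\int\zeta E_3^i=1+O(\delta)$. So (6.3) yields
$$\tfrac12\le C|\log\delta|\,P^{1/2}$$
for small δ. Hence $\|A\|_\infty\ge c|\log\delta|^{-2}$. ∎

## References

1. Y. Deng, H. Liu, G. Uhlmann, *Full and partial cloaking in electromagnetic scattering*, Arch. Ration. Mech. Anal. 223 (2017). Statements and numbering here refer to arXiv:1509.01336.
2. G. Bao, H. Liu, *Nearly cloaking the electromagnetic fields*, SIAM J. Appl. Math. 74 (2014).
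3. G. Bao, H. Liu, J. Zou, *Nearly cloaking the full Maxwell equations: cloaking active contents with general conducting layers*, J. Math. Pures Appl. 101 (2014); arXiv:1305.1994.
4. H.-M. Nguyen, L. Tran, *Approximate cloaking for electromagnetic waves via transformation optics: cloaking vs infinite energy*, arXiv:1811.00406.
5. H. Ammari, H. Kang, H. Lee, M. Lim, S. Yu, *Enhancement of near cloaking for the full Maxwell equations*, SIAM J. Appl. Math. 73 (2013); arXiv:1212.5685.
6. F. Sun, Y. Deng, *Existence and uniqueness of generalized polarization tensors vanishing structures*, arXiv:2412.18809.
7. Y. Deng, H. Liu, L. Tao, *Exact high-order GPT cancellation in noncircular multilayers*, arXiv:2609.08924.
8. R. Griesmaier, M. S. Vogelius, *Enhanced approximate cloaking by optimal change of variables*, Inverse Problems 30 (2014).
9. A. Greenleaf, Y. Kurylev, M. Lassas, G. Uhlmann, *Full-wave invisibility of active devices at all frequencies*, Comm. Math. Phys. 275 (2007).
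10. R. V. Kohn, D. Onofrei, M. S. Vogelius, M. I. Weinstein, *Cloaking via change of variables for the Helmholtz equation*, Comm. Pure Appl. Math. 63 (2010).
11. A. Alù, N. Engheta, *Achieving transparency with plasmonic and metamaterial coatings*, Phys. Rev. E 72 (2005).
12. B. Simon, *A new approach to inverse spectral theory, I. Fundamental formalism*, Ann. of Math. 150 (1999).
13. G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.
14. F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge Univ. Press, 2010.
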